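\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\pr}{\mathsf{P}}
\newcommand{\ep}{\mathsf{E}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{center}
{\Large A short proof of the Gumbel limit for maxima of periodograms of
stationary processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} We give an elementary proof of the theorems of Lin and
Liu on the maximum of the periodogram of a stationary process, under somewhat
weaker conditions. The proof rests on an approximate integration by parts
formula and one Gaussian interpolation.

\noindent{\bf Keywords:} stationary process, periodogram, physical dependence
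measure, Gaussian interpolation.

\bigskip
\noindent{\bf AMS subject classification:} 62M15; 60F05

\section{Introduction}

Consider a stationary process of the form
\begin{equation}\label{model}
X_k=g\big((\varepsilon_{k-i})_{i\in\Z}\big),\qquad k\in\Z,
\end{equation}
where the innovations $\varepsilon=(\varepsilon_t)_{t\in\Z}$ are i.i.d., $g$ is
measurable, $\ep X_0=0$ and $\ep X_0^2<\infty$. Two-sided linear processes and
causal nonlinear time series are both of this form. With $r(k)=\ep X_0X_k$, the
periodogram and the spectral density are
\[
I_{n,X}(\omega)=\frac1n\Big|\sum_{k=1}^nX_ke^{\ii k\omega}\Big|^2,\qquad
f(\omega)=\frac1{2\pi}\sum_{k\in\Z}r(k)e^{\ii k\omega}.
\]
Put $\omega_j=2\pi j/n$, $q=[(n-1)/2]$ and
\[
M_n=\max_{1\le j\le q}\frac{I_{n,X}(\omega_j)}{2\pi f(\omega_j)}.
\]
For Gaussian white noise the $q$ ratios are independent standard exponential
variables, so that
\begin{equation}\label{gumbel}
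\pr(M_n-\log q\le y)\to\Lambda(y):=\exp(-e^{-y}),\qquad y\in\R.
\end{equation}
This limit underlies the tests for hidden periodicities that go back to Fisher
\cite{fisher}, and one would like to have it without normality or independence.

Davis and Mikosch \cite{davis} proved (\ref{gumbel}) for i.i.d.\ variables, and
for certain linear processes, with a finite moment of order $s>2$. They
conjectured that $\ep X_0^2\log^+|X_0|<\infty$ is enough in the i.i.d.\ case.
Lin and Liu \cite{lin} confirmed this, and obtained (\ref{gumbel}) for nonlinear
processes under a merely logarithmic rate of decay of dependence. Their proof
passes to an $m$-dependent process, divides it into large and small blocks, and
controls the errors by the inequalities of Freedman and Fuk--Nagaev. It ends
with the Bonferroni inequalities and a multivariate moderate deviation theorem
derived from Einmahl \cite{einmahl}. We know of no other proof in this
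generality. Cerovecki, Characiejus and H\"ormann \cite{cch} treated Hilbert
space valued data by means of the high-dimensional central limit theorem of
\cite{cck17}, but only for i.i.d.\ and linear sequences with more than two
moments. The Gaussian approximations for dependent vectors in \cite{zhang,chang}
require polynomial decay of dependence.

The present proof uses none of these tools. We compare $X=(X_1,\dots,X_n)$
directly with a Gaussian vector, through the test function $e^{-T}$, where
\[
T=\sum_{j=1}^q\exp\Big\{\lambda\Big(\frac{I_{n,X}(\omega_j)}{2\pi f(\omega_j)}
-\log q-y\Big)\Big\}.
\]
There are two observations. First, $\lambda$ can be kept fixed while
$n\to\infty$. The second derivatives of $e^{-T}$ with respect to the data are
then $O(n^{-1}\log n)$. Hence it suffices that each $X_k$ obey the Gaussian
integration by parts formula with an error $o(1/\log n)$. Second, this formula
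follows from two applications of a covariance identity to the original process.
The only outside facts needed are martingale convergence with the zero--one
law, the inequalities of Jensen, Minkowski and Cauchy--Schwarz, and Gaussian
integration by parts.

Several ingredients are borrowed. The interpolation is that of Slepian and
Stein; see R\"ollin \cite{rollin}, who applies it to smooth functions of
dependent variables. Sums of exponentials serve as smooth substitutes for a
maximum in Chatterjee \cite{chat05} and in Chernozhukov, Chetverikov and Kato
\cite{cck13}, there with $\lambda$ growing with the number of terms. The limit
law of $T$ for independent terms is familiar from the random energy model
\cite{bkl}. Normal approximation through a covariance identity with resampled
coordinates is due to Chatterjee \cite{chat08}, and the dependence measure and
its link with martingale projections are due to Wu \cite{wu}. Our contribution
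is Lemma \ref{ibp} and its combination with a fixed $\lambda$.

Section 2 states the results. Section 3 contains the integration by parts
formula, and Sections 4 and 5 complete the proofs. We write
$\|U\|_p=(\ep|U|^p)^{1/p}$, $\|U\|=\|U\|_2$, and $\partial_l$ for the partial
derivative in the $l$th coordinate. The letter $C$ stands for positive constants
which do not depend on $n$ and may change from line to line.

\section{Main results}

The conditions below make $r$ absolutely summable; see (\ref{rtail}). As in
\cite{lin}, we assume throughout that
\begin{equation}\label{pos}
f^*:=\min_{\omega\in\R}f(\omega)>0 .
\end{equation}
We begin with Lipschitz functions of a linear process.

\begin{theorem}\label{th1}
Let $Y_k=\sum_{j\in\Z}a_j\varepsilon_{k-j}$ and $X_k=h(Y_k)-\ep h(Y_k)$, where
$h$ is Lipschitz continuous, $\ep\varepsilon_0=0$ and $\ep\varepsilon_0^2=1$.
Assume (\ref{pos}) and
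\begin{equation}\label{lin}
\sum_{|j|\ge n}|a_j|=o(1/\log n),\qquad
\ep\varepsilon_0^2I\{|\varepsilon_0|\ge n\}=o(1/\log n).
\end{equation}
Then (\ref{gumbel}) holds.
\end{theorem}

{\bf Remark 2.1.} The case $h(x)=x$ is Theorem 2.1(i) of \cite{lin}, which
contains the conjecture of Davis and Mikosch. For general $h$, Theorem 2.1(ii)
of \cite{lin} requires the rate $o(1/(\log n)^2)$ in the second condition of
(\ref{lin}). Thus the extra logarithm is not needed.

\medskip
For the general process (\ref{model}) we use the following notation.
\begin{itemize}
\item $\varepsilon^*=(\varepsilon^*_t)_{t\in\Z}$ is an independent copy of
$\varepsilon$.
\item If $V$ is a function of $\varepsilon$, then $V^{(t)}$ is its value after
$\varepsilon_t$ has been replaced by $\varepsilon^*_t$, and
$\Delta_tV=V-V^{(t)}$.
\item $\theta_{k,p}=\|\Delta_0X_k\|_p$ is the physical dependence measure of
\cite{wu}, and $\Theta_{m,p}=\sum_{|k|\ge m}\theta_{k,p}$ for real $m\ge0$.
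\item $W=\sum_{k\in\Z}|\Delta_0X_k|$ is the total effect of one innovation.
\end{itemize}

\begin{theorem}\label{th2}
Let $X_k$ be given by (\ref{model}). Assume (\ref{pos}),
$\Theta_{n,2}=o(1/\log n)$, and $\Theta_{0,s}<\infty$ for some $s>2$. Then
(\ref{gumbel}) holds.
\end{theorem}

{\bf Remark 2.2.} Theorem 2.2 of \cite{lin} concerns causal processes with
$\ep|X_0|^s<\infty$ and $\Theta_{n,s}=o(1/\log n)$. It is a special case,
because $\Theta_{n,2}\le\Theta_{n,s}$ and $\theta_{k,s}\le2\|X_0\|_s$.

\medskip
Both theorems are consequences of the next one.

\begin{theorem}\label{th3}
Let $X_k$ be given by (\ref{model}). Assume (\ref{pos}) and
\begin{equation}\label{cond}
\Theta_{n,2}=o(1/\log n),\qquad \ep W^2I\{W>n\}=o(1/\log n).
\end{equation}
Then (\ref{gumbel}) holds.
\end{theorem}

\section{Inequalities for stationary processes}

We abbreviate $\theta_k=\theta_{k,2}$ and $\Theta_m=\Theta_{m,2}$, and suppose
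that $\Theta_0<\infty$, as is the case under (\ref{cond}). By stationarity,
$\|\Delta_tX_k\|=\theta_{k-t}$. Let
\[
\cF_t=\sigma(\varepsilon_i:i\le t),\qquad
\cP_t=\ep[\,\cdot\,|\cF_t]-\ep[\,\cdot\,|\cF_{t-1}],
\]
and let $\ep_t$ denote integration over $\varepsilon_t$ alone, all other
coordinates of $(\varepsilon,\varepsilon^*)$ being held fixed. By Fubini's
theorem, $\ep_i$ commutes with the orthogonal projection $\cP_t$, and
$\ep_t\cP_t=0$. For a square integrable function $V$ of $\varepsilon$ we have
$\cP_tV=\ep[\Delta_tV|\cF_t]$ and $V-\ep_tV=\ep[\Delta_tV|\varepsilon]$. Hence
\begin{equation}\label{contr}
\|\cP_tV\|\le\|\Delta_tV\|,\qquad\|V-\ep_tV\|\le\|\Delta_tV\|.
\end{equation}

\begin{lemma}\label{cov}
Let $V\in L^2$ be a function of $\varepsilon$. Let $U,U_t\in L^2$, $t\in\Z$, be
functions of $(\varepsilon,\varepsilon^*)$ such that $U_t$ does not depend on
$\varepsilon_t$. Then
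\[
\Cov(U,V)=\sum_{t\in\Z}\ep[(U-U_t)\cP_tV].
\]
\end{lemma}

\begin{proof}
Martingale convergence and the zero--one law give $V-\ep V=\sum_t\cP_tV$ in
$L^2$. Moreover, $\ep[U_t\cP_tV]=\ep[U_t\,\ep_t\cP_tV]=0$.
\end{proof}

The choice $V=X_k$, $U=X_l$, $U_t=X_l^{(t)}$ gives
\begin{equation}\label{rform}
r(k-l)=\sum_{t\in\Z}\ep[\cP_tX_k\cdot\Delta_tX_l].
\end{equation}
In particular $|r(k)|\le\sum_t\theta_{k-t}\theta_{-t}$, and therefore
\begin{equation}\label{rtail}
\sum_{|k|\ge m}|r(k)|\le2\Theta_0\Theta_{m/2}.
\end{equation}

The next lemma is the main step. For a Gaussian process its left-hand side
would be zero.

\begin{lemma}\label{ibp}
Let $X=(X_1,\dots,X_n)$, and let $H\in C^2(\R^n)$ satisfy $|\partial_lH|\le1$ and
$|\partial_j\partial_lH|\le\kappa$ for all $j,l$. Then, for $1\le k\le n$ and
every integer $m\ge1$,
\[
\Big|\ep[X_kH(X)]-\sum_{l=1}^nr(k-l)\,\ep\,\partial_lH(X)\Big|
\le C\big(\Theta_m+\ep W^2I\{W>m\}+\kappa m^4\big),
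\]
where $C$ depends only on $\Theta_0$.
\end{lemma}

\begin{proof}
Put $D_l=\partial_lH(X)$ and $D_{l,t}=\int_0^1\partial_lH(X-u\Delta_tX)\,du$.
These variables are bounded by $1$, and
$\Delta_tH(X)=\sum_{l=1}^nD_{l,t}\Delta_tX_l$. Both $|D_{l,t}-D_l|$ and
$|\Delta_tD_l|$ are at most $\kappa\sum_j|\Delta_tX_j|$, so
\begin{equation}\label{small}
\|D_{l,t}-D_l\|\le\kappa\Theta_0,\qquad\|\Delta_tD_l\|\le\kappa\Theta_0 .
\end{equation}
Apply Lemma \ref{cov} with $V=X_k$, $U=H(X)$, $U_t=H(X^{(t)})$, and use
(\ref{rform}). The difference to be estimated becomes
\begin{equation}\label{sum}
\sum_{t\in\Z}\sum_{l=1}^n\ep\big[\xi_{t,l}(D_{l,t}-\ep D_l)\big],\qquad
\xi_{t,l}=\cP_tX_k\cdot\Delta_tX_l .
\end{equation}
Call the pair $(t,l)$ \emph{near} if $|k-t|<m$ and $|l-t|<m$. There are at most
$4m^2$ near pairs. Since $\ep|\xi_{t,l}|\le\theta_{k-t}\theta_{l-t}$, all the
other pairs together contribute at most $4\Theta_0\Theta_m$ to (\ref{sum}).

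For near pairs we replace $\xi_{t,l}$ by
\[
\eta_{t,l}=\phi(\cP_tX_k)\,\phi(\Delta_tX_l),\qquad
\phi(x)=\max\{-2m,\min(x,2m)\}.
\]
To bound the cost, let $W'=\ep[W|\cF_0]$, so that $\sum_i|\cP_0X_i|\le W'$. The
change made by $\phi$ in the product $\cP_0X_i\cdot\Delta_0X_j$ is at most the
modulus of this product, and it vanishes unless $W\vee W'>2m$. Shifting $t$ to
$0$ by stationarity, we obtain
\begin{align*}
\sum_{t,l}\ep|\xi_{t,l}-\eta_{t,l}|
&\le\sum_{i,j\in\Z}\ep\big[|\cP_0X_i|\,|\Delta_0X_j|\,I\{W\vee W'>2m\}\big]\\
&\le\ep\big[(W\vee W')^2I\{W\vee W'>2m\}\big]\\
&\le4\ep(W-m)_+^2+4\ep(W'-m)_+^2\le8\ep W^2I\{W>m\},
\end{align*}
where the last step is Jensen's inequality. The replacement changes (\ref{sum})
by at most twice this amount.

It now suffices to show that, for each near pair,
\begin{equation}\label{two}
\ep\big[\eta_{t,l}(D_{l,t}-\ep D_l)\big]
=\ep\big[\eta_{t,l}(D_{l,t}-D_l)\big]+\Cov(\eta_{t,l},D_l)
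\end{equation}
is at most $C\kappa m^2$ in modulus. By (\ref{small}), the first term on the
right is bounded by $4m^2\kappa\Theta_0$. For the second we use Lemma \ref{cov}
once more, with
\[
V=D_l,\qquad U=\eta_{t,l},\qquad
U_i=\phi(\ep_i\cP_tX_k)\,\phi(\ep_i\Delta_tX_l).
\]
By (\ref{contr}),
\[
\|(1-\ep_i)\cP_tX_k\|=\|\cP_t(1-\ep_i)X_k\|\le\theta_{k-i},\qquad
\|(1-\ep_i)\Delta_tX_l\|\le2\theta_{l-i}.
\]
For the second bound, note that $(1-\ep_i)X_l^{(t)}$ has the law of
$(1-\ep_i)X_l$ if $i\ne t$, and is zero if $i=t$. As $\phi$ is $1$-Lipschitz and
bounded by $2m$, it follows that $\|U-U_i\|\le2m(\theta_{k-i}+2\theta_{l-i})$.
Together with (\ref{contr}) and (\ref{small}), this yields
\[
|\Cov(\eta_{t,l},D_l)|\le\sum_{i\in\Z}\|U-U_i\|\,\|\Delta_iD_l\|
\le6m\kappa\Theta_0^2 .
\]
The lemma is proved.
\end{proof}

\section{Proof of Theorem \ref{th3}}

Let $n\ge3$ and $\kappa=\sqrt{(\log n)/n}$. For $x\in\R^n$ and $1\le j\le q$,
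define
\[
Q_j(x)=\frac1{2\pi nf(\omega_j)}\Big|\sum_{k=1}^nx_ke^{\ii k\omega_j}\Big|^2,
\]
so that $M_n=\max_jQ_j(X)$. We compare $X$ with the usual circular Gaussian
model $Z=(Z_1,\dots,Z_n)$,
\[
Z_k=\mathrm{Re}\sum_{j=0}^{n-1}\Big(\frac{2\pi f(\omega_j)}n\Big)^{1/2}
\zeta_je^{-\ii k\omega_j}.
\]
Here the real and imaginary parts of $\zeta_0,\dots,\zeta_{n-1}$ are i.i.d.\
$N(0,1)$ variables, independent of $X$.

\begin{lemma}\label{gauss}
The variables $Q_1(Z),\dots,Q_q(Z)$ are independent and standard exponential,
and
\[
\sum_{k,l=1}^n|\ep Z_kZ_l-r(k-l)|=o(n/\log n).
\]
\end{lemma}

\begin{proof}
Orthogonality of the characters and $f(\omega_j)=f(\omega_{n-j})$ give
$Q_j(Z)=|\zeta_j+\overline{\zeta}_{n-j}|^2/4$. This proves the first assertion,
because $2q<n$. Orthogonality also gives
\[
\ep Z_kZ_l=\frac{2\pi}n\sum_{j=0}^{n-1}f(\omega_j)\cos((k-l)\omega_j)
=\sum_{i\in\Z}r(k-l+in).
\]
So by (\ref{rtail}) the sum in the lemma is at most
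\[
\sum_{k=1}^n\sum_{l\notin[1,n]}|r(k-l)|=\sum_{k=1}^n\sum_{|i|\ge k}|r(i)|
\le2\Theta_0\sum_{k=1}^n\Theta_{k/2}.
\]
Splitting the last sum at $k=\sqrt n$ and using (\ref{cond}), we see that it is
$o(n/\log n)$.
\end{proof}

\begin{lemma}\label{compare}
Let $\Phi=\Phi_n\in C^3(\R^n)$. Suppose that all partial derivatives of $\Phi$ of
order $a=1,2,3$ are bounded by $K\kappa^a$, where $K>0$ does not depend on $n$.
Then $\ep\Phi(X)-\ep\Phi(Z)\to0$.
\end{lemma}

\begin{proof}
For $0\le u\le\pi/2$ let $S_u=X\cos u+Z\sin u$. Then
\[
\frac d{du}\ep\Phi(S_u)
=\sum_{k=1}^n\ep\big[(Z_k\cos u-X_k\sin u)\,\partial_k\Phi(S_u)\big].
\]
Gaussian integration by parts, conditionally on $X$, gives
\[
\ep[Z_k\partial_k\Phi(S_u)]
=\sin u\sum_{l=1}^n\ep[Z_kZ_l]\,\ep\,\partial_l\partial_k\Phi(S_u).
\]
Conditionally on $Z$, apply Lemma \ref{ibp} with $m=[n^{1/10}]$ to the function
$H(x)=(K\kappa^2)^{-1}\partial_k\Phi(x\cos u+Z\sin u)$. By (\ref{cond}), the
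bound in that lemma is $o(1/\log n)$. Hence, uniformly in $k$ and $u$,
\[
\ep[X_k\partial_k\Phi(S_u)]
=\cos u\sum_{l=1}^nr(k-l)\,\ep\,\partial_l\partial_k\Phi(S_u)+o(1/n).
\]
These formulas and Lemma \ref{gauss} show that, uniformly in $u$,
\[
\Big|\frac d{du}\ep\Phi(S_u)\Big|
\le K\kappa^2\sum_{k,l=1}^n|\ep Z_kZ_l-r(k-l)|+o(1)=o(1).
\]
Integration over $u$ finishes the proof.
\end{proof}

We apply this to the test functions described in the introduction. Let
\[
T_{\lambda,y}(x)=\sum_{j=1}^qe^{\lambda(Q_j(x)-\log q-y)},\qquad
\Lambda_\lambda(y)=\exp\big(-\Gamma(1-1/\lambda)e^{-y}\big).
\]

\begin{lemma}\label{laplace}
For fixed $\lambda>1$ and $y\in\R$, we have
$\ep\exp(-T_{\lambda,y}(X))\to\Lambda_\lambda(y)$.
\end{lemma}

\begin{proof}
Write $T=T_{\lambda,y}$, and let $\partial^a$ denote any partial derivative of
order $a$. Constants may depend on $\lambda$, $y$ and $f^*$. Each $Q_j$ is the
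squared modulus of a linear form whose coefficients have modulus at most
$(2\pi nf^*)^{-1/2}$. Thus
\[
|\partial Q_j|\le C(Q_j/n)^{1/2},\qquad|\partial^2Q_j|\le C/n,\qquad
\partial^3Q_j=0 .
\]
Also $\lambda(Q_j-\log q-y)\le\log T\le T$, whence $Q_j\le C(1+T)\log n$. With
$\rho=\kappa(1+T)^{1/2}$, we therefore have $|\partial^aQ_j|\le C\rho^a$ for
$a=1,2,3$. By the chain rule,
$|\partial^ae^{\lambda Q_j}|\le C\rho^ae^{\lambda Q_j}$. Summing over $j$ gives
$|\partial^aT|\le C\rho^aT$, and so
\[
|\partial^ae^{-T}|\le C\rho^a(1+T)^ae^{-T}
=C\kappa^a(1+T)^{3a/2}e^{-T}\le C\kappa^a .
\]
By Lemma \ref{compare}, we may replace $X$ by $Z$. By Lemma \ref{gauss},
\[
\ep e^{-T(Z)}=\Big(1-\frac{e^{-y}}q\int_{-\log q-y}^\infty
\big(1-\exp(-e^{\lambda v})\big)e^{-v}\,dv\Big)^q .
\]
The integral increases to the integral over $\R$. Integration by parts and the
substitution $w=e^{\lambda v}$ show that the latter equals
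$\int_0^\infty w^{-1/\lambda}e^{-w}dw=\Gamma(1-1/\lambda)$.
\end{proof}

It remains to pass from the sum to the maximum. Fix $y\in\R$ and $\lambda>2$, put
$\delta=\lambda^{-1/2}$, and evaluate each $T$ at $X$. If $M_n-\log q>y$, then
$T_{\lambda,y-\delta}\ge e^{\lambda\delta}$. If $M_n-\log q\le y$, then no term of
$T_{2,y}$ exceeds $1$, so
\[
T_{\lambda,y+\delta}=e^{-\lambda\delta}T_{\lambda,y}
\le e^{-\lambda\delta}T_{2,y}=T_{2,y+\lambda\delta/2}.
\]
In either case,
\[
e^{-T_{\lambda,y-\delta}}-\exp(-e^{\lambda\delta})\le I\{M_n-\log q\le y\}
\le e^{-T_{\lambda,y+\delta}}+1-e^{-T_{2,y+\lambda\delta/2}}.
\]
Take expectations and use Lemma \ref{laplace}. Every limit point of the sequence
$\pr(M_n-\log q\le y)$ lies between
\[
\Lambda_\lambda(y-\delta)-\exp(-e^{\sqrt\lambda})\qquad\mbox{and}\qquad
\Lambda_\lambda(y+\delta)+1-\Lambda_2(y+\sqrt\lambda/2).
\]
Both bounds tend to $\Lambda(y)$ as $\lambda\to\infty$. This proves Theorem
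\ref{th3}.\qed

\section{Proofs of Theorems \ref{th1} and \ref{th2}}

Only (\ref{cond}) has to be checked. In Theorem \ref{th1}, let $L$ be a Lipschitz
constant of $h$ and let $A=1+L\sum_j|a_j|$. We have
$|\Delta_0X_k|\le L|a_k|\,|\varepsilon_0-\varepsilon_0^*|$, and hence
$W\le2A\max(|\varepsilon_0|,|\varepsilon_0^*|)$. Consequently
\[
\Theta_{n,2}\le\sqrt2\,L\sum_{|k|\ge n}|a_k|,\qquad
\ep W^2I\{W>n\}\le8A^2\,\ep\varepsilon_0^2I\{|\varepsilon_0|>n/(2A)\},
\]
and both are $o(1/\log n)$ by (\ref{lin}).

In Theorem \ref{th2}, the first condition in (\ref{cond}) is assumed. Minkowski's
inequality gives $\|W\|_s\le\Theta_{0,s}$, so that
$\ep W^2I\{W>n\}\le n^{2-s}\Theta_{0,s}^s=o(1/\log n)$.\qed

\end{document}
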